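# Short proofs of the nonlinear Vaaler theorem and of the Hausdorff waist inequality for the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan, Hubard and Karasev extended Vaaler's theorem on sections of the cube to zero sets of odd maps on products of balls. We prove their theorem with one application of the Borsuk–Ulam theorem and one change of variables. For linear sections of the cube we also give an induction that uses no topology and shortens the Rogers–Karasev proof. Finally, we derive the covering and waist theorems of Akopyan, Hubard and Karasev for Hausdorff measure from Brouwer's theorem, without homology or filling inequalities.

## 1. Introduction

The main result under discussion is the following theorem from [1, §2.2].

**Theorem A.** *Let $K\subset\mathbb R^n$ be a Cartesian product of open Euclidean balls centred at the origin, each of volume $1$ in its own dimension. Let $g:K\to\mathbb R^k$ be odd and continuous, and suppose that $Z=g^{-1}(0)$ is piecewise smooth of dimension $n-k$. Then*
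$$\operatorname{vol}_{n-k}Z\ge 1 .$$

The only regularity we use is that $Z$ is covered by countably many $C^1$ submanifolds of dimension $n-k$. Linear maps $g$ give the full form of Vaaler's theorem [15]. In particular, every central section of $(-\frac12,\frac12)^n$ has volume at least $1$.

### Previous proofs

Vaaler proved the linear case using log-concavity and Kanter's "more peaked" order. Klartag [12] deduced the cube case from Gromov's Gaussian waist theorem [9]. The most elementary proof I know of for linear sections of the cube is Karasev's [11], which follows Rogers [14]. It subdivides the section along flags of faces and compares each simplex with two successive orthoschemes. Zwierzyński [16] extended this method to surface area. The method is polyhedral, and covers neither products of balls nor nonlinear zero sets.

For Theorem A itself, the simplest proof I know of is the one in [1]. It has four parts:

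1. Transport $K$ to Gaussian space.
2. Bound the slice of the zero set by each centred sphere. This uses the Borsuk–Ulam theorem and the spherical Crofton formula, with Federer's structure theorem to handle irregular slices.
3. Integrate over the radius by the coarea inequality.
4. Return to $K$, using eigenvalue interlacing to control tangential Jacobians.

Related estimates for neighbourhoods of zero sets are obtained in [2] by Gromov's more difficult method.

### What is new

**A direct proof of Theorem A (Section 2).** We keep the transport and the Borsuk–Ulam theorem. Everything else is replaced by a single explicit map onto a space of matrices. Borsuk–Ulam says that this map is surjective, and its differential is block triangular. There is no slicing, Crofton formula, structure theorem, coarea inequality or interlacing.

**A shorter elementary proof for linear sections of the cube (Section 3).** We keep Rogers's idea of coning from the nearest point of a face. A one-step induction replaces the flags, orthoschemes and affine comparisons.

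**Short proofs of the other main results of [1] (Section 4).** These are the covering theorem and the waist inequality for Hausdorff measure in [1, §7]. We also show that the first implies the second, an implication left open in [1], and that the degree hypothesis in the first cannot be removed.

The three sections are independent. No result of [1] is used.

### Standard tools

* **Borsuk–Ulam.** Every odd continuous map $S^k\to\mathbb R^k$ has a zero.
* **Change of variables** [6, §3.3]. Let $\Phi$ be a $C^1$ map from an $N$-dimensional $C^1$ submanifold of a Euclidean space to $\mathbb R^N$, with absolute Jacobian $J\Phi$. For a Borel set $A$ and a continuous function $w\ge0$,
$$\int_{\Phi(A)}w\le\int_A (w\circ\Phi)\,J\Phi. \tag{1}$$
* **Brouwer** (Section 4 only). Every continuous map of $[0,1]^n$ to itself has a fixed point.

## 2. Proof of Theorem A

The cases $k=0$ and $k=n$ are trivial, so let $0<k<n$.

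For a vector or matrix $X$, put $\rho(X)=e^{-\pi|X|^2}$, where $|X|^2$ is the sum of the squares of the entries. This is a probability density, invariant under orthogonal transformations. "Gaussian" always refers to this density. We write $s_j=\operatorname{vol}_j S^j$, so that $s_0=2$.

### Step 1. The transport

*There is an odd diffeomorphism $T:\mathbb R^n\to K$ with $\det DT=\rho$ and $\|DT\|\le1$.*

This is the standard map, also used in [1]. By taking products, it suffices to treat one ball in $\mathbb R^m$. Put
$$T(x)=\lambda x,\qquad \lambda^m=m\int_0^1t^{m-1}\rho(tx)\,dt .$$
Thus $\lambda^m$ is the mean of $\rho$ over the ball of radius $|x|$, and $\rho(x)\le\lambda^m\le1$.

The map $T$ is smooth. It sends each centred ball to the centred ball whose volume equals the Gaussian mass of the first. Being radial, it is therefore a bijection onto the ball of volume $1$, with $\det DT=\rho$. It stretches the directions orthogonal to $x$ by $\lambda\le1$. Hence it stretches the radial direction by $\rho/\lambda^{m-1}\le\lambda\le1$.

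### Step 2. A surjection

Let $e$ be the first basis vector of $\mathbb R^{k+1}$, and let $H=\{u\in S^k:\langle u,e\rangle\ge0\}$. Choose an orthogonal matrix $R(u)$, depending smoothly on $u\in H$, such that $R(u)u=e$. For example, take $R(u)=2ww^{\mathsf T}/|w|^2-I$ with $w=u+e$.

Write $[x\mid M]$ for the matrix with first column $x$ and remaining columns $M$. Define
$$\Phi:Z\times H\times\mathbb R^{n\times k}\longrightarrow\mathbb R^{n\times(k+1)},\qquad \Phi(z,u,M)=[\,T^{-1}z\mid M\,]\,R(u).$$
Both sides have dimension $n(k+1)$.

*The map $\Phi$ is onto.* Given a matrix $G$, the map $u\mapsto g(T(Gu))$ is odd and continuous on $S^k$. By Borsuk–Ulam it vanishes at a pair of antipodal points, hence at some $u\in H$. Then $z=T(Gu)$ lies in $Z$, and the first column of $GR(u)^{\mathsf T}$ is $Gu=T^{-1}z$. Taking $M$ to be the remaining columns gives $G=\Phi(z,u,M)$.

### Step 3. Its Jacobian

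Fix $(z,u,M)$, and put $x=T^{-1}z$, $D=DT(x)$ and $R=R(u)$. Let $[\tau\mid\nu]$ be an orthogonal $n\times n$ matrix whose first $n-k$ columns $\tau$ are tangent to $Z$ at $z$.

Consider a tangent vector $(\dot z,\dot u,\dot M)$. Differentiating $Ru=e$ gives $\dot Ru=-R\dot u$, which is orthogonal to $e$. So $\dot Ru=(0,\xi)$ with $\xi\in\mathbb R^k$, and $\dot u\mapsto\xi$ is a linear isometry. Since $R^{\mathsf T}e=u$,
$$\dot\Phi R^{\mathsf T}=[\,D^{-1}\dot z\mid\dot M\,]+[\,x\mid M\,]\dot RR^{\mathsf T}
=\big[\,D^{-1}\dot z+M\xi\ \big|\ \dot M+(\text{terms linear in }\xi)\,\big].$$

Right multiplication by $R^{\mathsf T}$ is an isometry. The last expression is block triangular, with the identity acting on $\dot M$. Therefore
$$J\Phi=\big|\det[\,D^{-1}\tau\mid M\,]\big|=\frac{\big|\det[\,\tau\mid DM\,]\big|}{\det D}=\frac{|\det(\nu^{\mathsf T}DM)|}{\rho(x)} .$$

Split $Z$ into countably many disjoint Borel pieces, each lying in a $C^1$ submanifold of dimension $n-k$. Apply (1) with $w=\rho$ over each piece, and add. Since $\rho(\Phi)=\rho(x)\rho(M)$, the factor $\rho(x)$ cancels. Surjectivity gives
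$$1=\int\rho(G)\,dG\le\frac{s_k}{2}\int_Z\mathbb E\,|\det(\nu^{\mathsf T}DM)|\;d\operatorname{vol}_{n-k}, \tag{2}$$
where $M$ is a Gaussian $n\times k$ matrix.

### Step 4. The constant

Since $\|\nu^{\mathsf T}D\|\le1$, we can write $\nu^{\mathsf T}D=BU$, where $U$ has $k$ orthonormal rows and $|\det B|\le1$. The $k\times k$ matrix $\Gamma=UM$ is Gaussian. So the integrand in (2) is at most $\mathbb E|\det\Gamma|$.

Now $|\det\Gamma|$ is the product of the distances from each column to the span of the earlier columns. Given the earlier columns, these distances are distributed as lengths of Gaussian vectors in $\mathbb R^k,\mathbb R^{k-1},\dots,\mathbb R^1$. The mean length in $\mathbb R^j$ is
$$s_{j-1}\int_0^\infty r^je^{-\pi r^2}dr=\frac{s_{j-1}}{s_j},$$
because $\rho$ has integral $1$ on $\mathbb R^{j+1}$. The product telescopes:
$$\mathbb E|\det\Gamma|=\frac{s_0}{s_1}\cdot\frac{s_1}{s_2}\cdots\frac{s_{k-1}}{s_k}=\frac2{s_k}.$$
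Hence (2) gives $1\le\operatorname{vol}_{n-k}Z$. ∎

**Origin of the argument.** For Gaussian $G$, the map $u\mapsto T(Gu)$ is a random odd $k$-sphere, each of whose points is uniformly distributed in $K$. It always meets $Z$, and (2) counts the meetings. This is the first-moment idea behind the Kac–Rice and Gaussian kinematic formulas [3], although neither formula is needed here. For $k=1$, rotating the columns of $G$ is the Maurey–Pisier trick [13].

**The topological input is necessary.** Theorem A, as proved here, implies the Borsuk–Ulam theorem. An odd continuous map $S^k\to\mathbb R^k\setminus\{0\}$ would extend homogeneously to $\mathbb R^{k+1}$ with zero set $\{0\}$, which has length $0$.

## 3. Linear sections of the cube, without topology

Let $L$ be a $d$-dimensional linear subspace of $\mathbb R^n$, and let $P=L\cap[-1,1]^n$. We prove that $\operatorname{vol}_dP\ge2^d$.

On a face of $P$ of codimension $j$, at least $j$ coordinates equal $\pm1$, so $|x|^2\ge j$ there. Let $X_F$ be uniform in a face $F$, and let $U_m$ be uniform in $[-1,1]^m$, with $U_0=0$. Write $\alpha\succeq\beta$ if $\mathbb P(\alpha\le s)\le\mathbb P(\beta\le s)$ for all $s$.

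**Claim.** *If $F$ has dimension $m$ and codimension $j=d-m$, then $|X_F|^2-j\succeq|U_m|^2$.*

*Proof.* This is clear for $m=0$. For $m\ge1$, let $a$ be the point of $F$ nearest to the origin. By convexity, $\langle a,y\rangle\ge|a|^2\ge j$ for all $y\in F$.

Cut $F$ into pyramids with apex $a$ over its facets. This represents $X_F$ as $(1-t)a+tY$. Here $t\in[0,1]$ has density $mt^{m-1}$ and, independently, $Y$ is uniform in a facet chosen with probability proportional to the volume of its pyramid. Expanding the square gives $|X_F|^2\ge(1-t^2)j+t^2|Y|^2$. By induction,
$$|X_F|^2-j\ \ge\ t^2\big(|Y|^2-j\big)\ \succeq\ t^2\big(1+|U_{m-1}|^2\big).$$
Cutting $[-1,1]^m$ into pyramids with apex $0$ shows that the right side is distributed as $|U_m|^2$. ∎

Both $P$ and $[-1,1]^d$ contain the centred unit $d$-ball, whose volume we denote by $v_d$. The claim for $F=P$ gives
$$\frac{v_d}{\operatorname{vol}_dP}=\mathbb P(|X_P|\le1)\le\mathbb P(|U_d|\le1)=\frac{v_d}{2^d}.$$
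Thus $\operatorname{vol}_dP\ge2^d$. ∎

## 4. The theorems on Hausdorff measure

Let $Q=[0,1]^n$. For $A\subset Q$, let $h^d(A)$ be the infimum of $\sum r_i^d$ over all finite or countable covers of $A$ by open axis-parallel cubes with sides $r_i$. In particular, $h^0(A)=1$ whenever $A$ is nonempty.

Hausdorff measure satisfies $\mathcal H^d\ge2^{-d}v_d\,h^d$, so lower bounds for $h^d$ suffice. Put
$$\varepsilon(n,\delta)=(3n)^{-2n}(\delta+1)^{-n^2}.$$

**Theorem B.** *Let $C_1,\dots,C_N$ be closed subsets of $Q$ that cover $Q$, each meeting at most $\delta$ of the others. Then for some $k\in\{0,\dots,n\}$ and some set $I$ of $k+1$ indices, the intersection $C_I=\bigcap_{i\in I}C_i$ satisfies $h^{n-k}(C_I)\ge\varepsilon(n,\delta)$.*

**Theorem C.** *Let $f:Q\to Y$ be a continuous map to a polyhedron of dimension $k\le n$. Then some fibre satisfies $h^{n-k}(f^{-1}(y))\ge\varepsilon(n,3^{2k+1})$.*

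These are the two theorems of [1, §7], where the constants are unspecified. We have not tried to optimise them. The proofs in [1] follow Gromov's filling method [8] and Karasev [10]. They use piecewise linear transversality, a filling inequality for covered cycles, and a descending induction on chains. We use random simplices instead.

**Lemma.** *Let $0\le k<n$, and let $p_0,\dots,p_k$ be independent uniform points of $Q$. Their convex hull meets a given compact set $A\subset Q$ with probability at most $(3n)^{2n}h^{n-k}(A)$.*

*Proof.* By the union bound, it suffices to show that a cube of side $r$ is met with probability at most $(3n)^{2n}r^{n-k}$. We may assume $r\le1$.

Suppose a convex combination $\sum\lambda_ip_i$ lies in the cube. Round all weights except a largest one down to multiples of $r$, and add the excess to that largest weight. The new combination lies in the concentric cube of side $(2k+1)r$.

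There are at most $(k+1)(2/r)^k$ rounded weight vectors. Each has a weight at least $1/(k+1)$, so the corresponding random point has density at most $(k+1)^n$. The probability is therefore at most
$$(k+1)(2/r)^k\big((k+1)(2k+1)r\big)^n\le(3n)^{2n}r^{n-k}.\qquad∎$$

### Proof of Theorem B

Discard any empty $C_i$. Given points $p_1,\dots,p_N\in Q$ and a nonempty $I$ with $C_I\ne\emptyset$, let $E_I$ be the event that $\operatorname{conv}\{p_i:i\in I\}$ meets $C_I$.

*For every choice of the points, some $E_I$ occurs.* This is a form of Ky Fan's matching theorem [7], and we include the proof. For $\eta>0$, put $\varphi_i(x)=\max\{0,\eta-\operatorname{dist}(x,C_i)\}$. By Brouwer's theorem, the map
$$x\mapsto\frac{\sum_i\varphi_i(x)p_i}{\sum_i\varphi_i(x)}$$
has a fixed point $x_\eta\in Q$. Along some sequence $\eta\to0$, the points $x_\eta$ converge and the set $I=\{i:\varphi_i(x_\eta)>0\}$ is constant. The limit lies in $C_I\cap\operatorname{conv}\{p_i:i\in I\}$.

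*If the theorem fails, the points can be chosen so that no $E_I$ occurs.* In that case all $(n+1)$-fold intersections are empty, so only sets with $|I|\le n$ matter. Each index belongs to at most $\Delta=(\delta+1)^n$ of these sets. For independent uniform points, the lemma gives $\mathbb P(E_I)<\Delta^{-n}$.

We now fix $p_1,p_2,\dots$ in turn, by the method of conditional probabilities [4]. (The Lovász local lemma [5] would also work.) Fixing $p_i$ affects only the events with $i\in I$. Those of current conditional probability zero keep probability zero for almost every $p_i$. For each of the others, the ratio of the new conditional probability to the current one has mean $1$. The sum of these ratios has mean at most $\Delta$, so it is at most $\Delta$ on a set of positive measure. We can thus choose $p_i$ so that no conditional probability grows by a factor greater than $\Delta$.

Each event is affected at most $n$ times, so its final conditional probability is less than $1$. All points are now fixed, so no event occurs. This contradicts the first part of the proof. ∎

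### Proof of Theorem C

The case $k=n$ is trivial, so let $k<n$. Since $f(Q)$ is compact, we may take $Y$ to be a finite complex. Put $m=2k+1$ and embed $Y$ in $\mathbb R^m$, linearly on each simplex, by placing its vertices in general position.

Let $\varepsilon=\varepsilon(n,3^m)$, and suppose every fibre has $h^{n-k}<\varepsilon$. By compactness, open cubes that cover $f^{-1}(y)$ also cover the preimage of a neighbourhood of $y$. The Lebesgue number lemma then gives $\eta>0$ such that
$$h^{n-k}(f^{-1}(S))<\varepsilon\quad\text{whenever }\operatorname{diam}S<\eta. \tag{3}$$

Take a grid of cubes of diameter less than $\eta/2$ in $\mathbb R^m$, and triangulate it without new vertices. For each vertex $v$, let $V_v$ be the set of points whose barycentric coordinate at $v$ is a largest one. These closed sets cover $\mathbb R^m$ and have diameter less than $\eta$. Two of them meet only if their vertices are adjacent, so each meets fewer than $3^m$ others.

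A point in $k+2$ of these sets has $k+2$ equal barycentric coordinates in some $m$-simplex. Such points lie in a countable union $W$ of affine subspaces of dimension $m-(k+1)=k$. The difference set $Y-W$ lies in countably many affine subspaces of dimension at most $2k<m$, so it is not all of $\mathbb R^m$. After translating the grid, we may therefore assume that $W$ misses $Y$.

The nonempty sets $f^{-1}(V_v)$ now form a finite closed cover of $Q$, in which each set meets fewer than $3^m$ others. Any $k+2$ of them have empty intersection. For $j\le k$, an intersection of $j+1$ of them has $h^{n-j}<\varepsilon$ by (3), because a cover with $\sum r_i^{n-k}<\varepsilon<1$ has all $r_i<1$. This contradicts Theorem B. ∎

**The degree bound is necessary.** It is asked in [1, §7.3] whether the bound on the degree can be dropped from Theorem B. For $n\ge2$ it cannot. By Vitali's covering theorem, $Q$ contains finitely many disjoint closed balls of radius at most $\eta$ and total volume greater than $1-\eta$. Cover $Q$ by these balls and by the complement of their interiors. Every set has volume $O(\eta)$, every pairwise intersection has $(n-1)$-volume $O(\eta^{n-1})$, and there are no triple intersections. Now let $\eta\to0$.
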